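\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\ov{\overline}
\def\id{\mathrm{id}}
\def\Rep{\mathrm{Rep}}

\begin{document}

\title{A short proof of the duality theorem for ergodic actions of compact
quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinzari and Roberts proved that the spectral functors of ergodic actions of a
compact quantum group $G$ exhaust the quasitensor $^*$--functors on $\Rep(G)$
with values in Hilbert spaces. We give a short proof in which the algebra
consists of bounded operators from the outset.

We evaluate the functor on the regular representation and compose its
annihilation operators with the isometries provided by Fell absorption. Three
identities show that these products span a $^*$--algebra, and the action comes
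from restricting the coproduct. There is no involution to construct and no
functional to prove positive.
\end{abstract}

\section{Introduction}

The Tannaka--Krein theorem of Woronowicz \cite{Wtk} recovers a compact quantum
group $G$ from its representation category and the embedding of that category
into Hilbert spaces. In \cite{BRV}, Bichon, De Rijdt and Vaes replaced the
embedding by an arbitrary unitary fibre functor and obtained the ergodic actions
of $G$ of full quantum multiplicity.

General ergodic actions were treated by Pinzari and Roberts in \cite{PR}. They
introduced quasitensor functors and proved, as their main result (Theorem 9.1
there), that each such functor $\cF$ comes from an ergodic action on a unital
$C^*$--algebra. They gave a second version of the construction in \cite{PR2}.

Later De Commer and Yamashita \cite{DY} described ergodic actions by module
categories, and Neshveyev \cite{N} extended both descriptions to nonergodic
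actions. Section 2 of \cite{N} contains the simplest earlier proof known to us.
Building on it, Freslon, Taipe and Wang \cite{FTW} treated functors prescribed
only on the tensor powers of an orthogonal fundamental representation.

The proofs in \cite{PR}, \cite{PR2} and \cite{N} share a plan. One defines a
product, an involution and a coaction on the vector space
$\bigoplus_\alpha\ov{\cF(\alpha)}\otimes H_\alpha$, or a variant of it, by
explicit formulae. One then verifies that the product is associative, that the
involution is well defined, of order two and antimultiplicative, and that the
coaction preserves both. Finally one produces a $C^*$--norm. The longest part
concerns the involution: solutions of the conjugate equations must be carried
through $\cF$ compatibly with intertwiners and tensor products, see Theorem 3.7
and Lemmas 3.9 and 9.2 of \cite{PR}. The corresponding steps of \cite{N} remain
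when that proof is specialized to ergodic actions.

The purpose of this note is to prove the theorem without these verifications. We
write down bounded operators,
$$c_x(\psi)=r_x^*\,\cF(w_\psi),\qquad x\in\cF(u),\ \psi\in H_u,\eqno(1.1)$$
on the space $\cF(\lambda)$, where $\lambda$ is the regular representation. Here
$r_x$ tensors on the right by $x$ (Sect.\ 3), and the intertwiners
$w_\psi\in(\lambda,\lambda\otimes u)$ express the fact that $\lambda$ absorbs $u$
(Sect.\ 4). The algebra is then found inside $B(\cK)\otimes\cA$, with $\cK$ the
completion of $\cF(\lambda)$ and $\cA$ the $C^*$--algebra of $G$. It inherits its
product, involution, norm and action from there, so we only have to see that a
linear span is stable under products and adjoints and to find its spectral
subspaces (Theorem 5.1). Conjugates enter once, through a nondegenerate invariant
pairing, and no choices have to be compared.

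No assumption is made on $G$, and the spaces $\cF(u)$ are not assumed finite
dimensional. The only results we quote are the basic facts of Peter--Weyl theory
listed in Sect.\ 2.1. The last section, which is not needed for the theorem,
recovers the particular $C^*$--algebra constructed in \cite{PR} (Prop.\ 6.1).

The ingredients have well known sources. Evaluating a fibre functor on the regular
representation is the classical way to obtain a torsor or a Hopf--Galois object,
see \cite{DM} and \cite{U}. The absorption principle is due to Fell \cite{F}; for
quantum groups see, e.g., \cite{BCT}. Lemma 3.1 c) is the mirror image of the axiom
that Neshveyev uses in place of the projection condition of \cite{PR}, see also
\cite{PR2} and \cite{FTW}. Passing from a representation $\pi$ of an algebra with
an action $\eta$ to the equivariant map $(\pi\otimes\id)\eta$ is a standard
device, which we use here to define the action. For free actions of compact
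abelian groups, Schwieger and Wagner \cite{SW} had already obtained the involution
from adjoints of multiplication operators. What we believe to be new is formula
$(1.1)$ for quasitensor functors, and the proof that results from it.

\section{Preliminaries}

\noindent{\it 2.1 Representations of compact quantum groups}
\bigskip

Inner products are linear in the second variable, and tensor products of
$C^*$--algebras are minimal. Let $G=(\cA,\Delta)$ be a compact quantum group with
Haar state $h$, so that $(\id\otimes h)\Delta(a)=h(a)I$.

A {\it representation} is a unitary $u\in B(H_u)\otimes\cA$, with $H_u$ finite
dimensional, such that $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. We write
$u_{\phi,\psi}=(\phi^*\otimes I)u(\psi\otimes I)$ and $u_{ij}=u_{e_i,e_j}$, where
$(e_i)$ will always be an orthonormal basis of $H_u$. These coefficients span a
unital $^*$--algebra $\cA_\infty$. The representations form a tensor
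$C^*$--category $\Rep(G)$, taken to be strict, with unit the trivial
representation $\iota$, arrows
$(u,v)=\{A:(A\otimes I)u=v(A\otimes I)\}$ and tensor product
$$(u\otimes v)_{\phi\otimes\phi',\psi\otimes\psi'}
=u_{\phi,\psi}\,v_{\phi',\psi'}.\eqno(2.1)$$

We need three facts due to Woronowicz \cite{Wcmp}, \cite{Wlh}. First, every
representation is a direct sum of irreducibles. We fix a complete set $\hat G$ of
inequivalent irreducibles containing $\iota$. Secondly, there are positive
invertible operators $Q_\alpha$ on $H_\alpha$ such that
$$h\big(\alpha_{\phi,\psi}(\beta_{\phi',\psi'})^*\big)
=\delta_{\alpha\beta}\,(\phi,\phi')\,(\psi',Q_\alpha\psi),
\qquad\alpha,\beta\in\hat G.\eqno(2.2)$$
Thirdly, every $u$ has a conjugate $\ov u$. Of this we only use that there are an
arrow $R\in(\iota,\ov u\otimes u)$ and vectors $f_j\in H_{\ov u}$ with
$$R^*(f_j\otimes e_k)=\delta_{jk}.\eqno(2.3)$$
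\medskip

\noindent{\it 2.2 Quasitensor functors}
\bigskip

Let $\cH$ be the category of Hilbert spaces. Consider a linear $^*$--functor
$\cF:\Rep(G)\to\cH$ with $\cF(\iota)=\mathbb C$, together with isometries
$S_{u,v}:\cF(u)\otimes\cF(v)\to\cF(u\otimes v)$. We abbreviate
$S_{u,v}(x\otimes y)$ to $xy$. Following \cite{PR}, $\cF$ is called
{\it quasitensor} if
$$1x=x1=x,\qquad (zx)y=z(xy),\eqno(2.4)$$
$$\cF(T\otimes A)(zx)=(\cF(T)z)(\cF(A)x),\eqno(2.5)$$
$$E_{t\otimes v,u}\,E_{t,v\otimes u}=E_{t,v,u}.\eqno(2.6)$$
Here $E_{u,v}$ is the range projection of $S_{u,v}$, and $E_{t,v,u}$ projects
$\cF(t\otimes v\otimes u)$ onto the closed span of the triple products. In
\cite{PR}, $(2.6)$ is first written with $\leq$. This is the same condition,
because both projections on the left dominate the one on the right.

A natural transformation $V$ between two such functors is {\it quasitensor} if
$V_\iota$ is the identity and $V_{u\otimes v}(xy)=(V_ux)(V_vy)$.
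\bigskip

\noindent{\it 2.3 Spectral functors}
\bigskip

An {\it action} of $G$ on a unital $C^*$--algebra $\cB$ is a unital
$^*$--homomorphism $\eta:\cB\to\cB\otimes\cA$ with
$(\eta\otimes\id)\eta=(\id\otimes\Delta)\eta$. It is {\it nondegenerate} if
$\eta(\cB)(I\otimes\cA)$ is total in $\cB\otimes\cA$, and {\it ergodic} if
$\eta(b)=b\otimes I$ only for scalar $b$.

Let $L_u$ be the space of linear maps $T:H_u\to\cB$ with
$\eta(T(e_k))=\sum_iT(e_i)\otimes u_{ik}$. As $u$ is unitary, this condition is
equivalent to
$$\sum_k\eta(T(e_k))(I\otimes u_{ik}^*)=T(e_i)\otimes I
\qquad\text{for all }i.\eqno(2.7)$$
The {\it spectral functor} $\ov L$ of an ergodic action takes $u$ to the conjugate
vector space $\ov L_u$. Its inner product, its action on arrows and its products
are given by
$$(\ov T,\ov{T'})I=\sum_kT(e_k)T'(e_k)^*,\qquad
\ov L_A\ov T=\ov{T\circ A^*},\qquad
\ov T\ \ov{T'}=\ov{T\otimes T'},\eqno(2.8)$$
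where $(T\otimes T')(\phi\otimes\psi)=T(\phi)T'(\psi)$.

\section{Creation operators}

From now on $\cF$ is a quasitensor $^*$--functor. A vector $x\in\cF(u)$ defines,
for each representation $t$, an operator of norm at most $\|x\|$,
$$r_x:\cF(t)\to\cF(t\otimes u),\qquad r_xz=zx.$$
We omit $t$ from the notation.\medskip

\noindent{\bf 3.1 Lemma} {\sl For $x\in\cF(u)$,
\begin{description}
\item{\rm a)} $r_1=1$, and $r_yr_x=r_{xy}$ for $y\in\cF(v)$,
\item{\rm b)} $\cF(T\otimes A)\,r_x=r_{\cF(A)x}\,\cF(T)$ for $T\in(t,t')$,
$A\in(u,v)$,
\item{\rm c)} $r_x^*r_y=r_{r_x^*y}$ for $y\in\cF(v\otimes u)$.
\end{description}}\medskip

\noindent{\bf Proof} Parts a) and b) restate $(2.4)$ and $(2.5)$. Part c) says that
$r_x^*(zy)=z(r_x^*y)$ for $z\in\cF(t)$. If $y=y'x'$ with $y'\in\cF(v)$ and
$x'\in\cF(u)$, both sides equal $(x,x')zy'$, as the maps $S$ are isometries. By
linearity and continuity we may therefore assume that $y$ is orthogonal to all
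such products. Then $r_x^*y=0$, and $zy$ is orthogonal to all triple products
$z'y'x'$. Since $E_{t,v\otimes u}$ fixes $zy$, $(2.6)$ gives
$E_{t\otimes v,u}(zy)=E_{t,v,u}(zy)=0$. Hence $r_x^*(zy)=0$ too.

\section{The regular representation}

Let $\Lambda$ denote $\cA_\infty$ with the form $(a,b)=h(a^*b)$, and let
$\Lambda_\alpha$ be the span of the elements $(\alpha_{\phi,\psi})^*$. By $(2.2)$,
$\Lambda$ is the orthogonal algebraic direct sum of the $\Lambda_\alpha$,
$\alpha\in\hat G$, and
$$\phi\otimes\ov{Q_\alpha^{1/2}\psi}\ \mapsto\ (\alpha_{\phi,\psi})^*$$
is a unitary from $H_\alpha\otimes\ov{H_\alpha}$ onto $\Lambda_\alpha$. Letting
$\alpha$ act on the first factor, we get a representation $\lambda_\alpha$ on
$\Lambda_\alpha$. The {\it regular representation} is
$\lambda=\bigoplus_\alpha\lambda_\alpha$.

We write $(\lambda\otimes u,\lambda\otimes v)$ for the space of matrices
$T=(T_{\alpha\beta})$, with
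$T_{\alpha\beta}\in(\lambda_\beta\otimes u,\lambda_\alpha\otimes v)$, having
finitely many nonzero entries in each row and each column. These are exactly the
intertwining maps $\Lambda\otimes H_u\to\Lambda\otimes H_v$ that have an adjoint.
They are stable under composition and adjoints.

For $\psi\in H_u$, consider the mutually adjoint maps between $\Lambda$ and
$\Lambda\otimes H_u$,
$$w_\psi a=\sum_iu_{e_i,\psi}\,a\otimes e_i,\qquad
w_\psi^*(a\otimes\phi)=(u_{\phi,\psi})^*a.$$
The next lemma, which does not involve $\cF$, is Fell's absorption principle.
\medskip

\noindent{\bf 4.1 Lemma} {\sl For $\psi\in H_u$ one has
$w_\psi\in(\lambda,\lambda\otimes u)$. Furthermore,
\begin{description}
\item{\rm a)} $w_1=1$, and $w_{\phi\otimes\psi}=(w_\phi\otimes1_u)w_\psi$ for
$\phi\in H_v$,
\item{\rm b)} $w_{A\psi}=(1\otimes A)w_\psi$ for $A\in(u,v)$,
\item{\rm c)} $w_\psi^*w_\psi=\|\psi\|^2\,1$ and $\sum_kw_{e_k}w_{e_k}^*=1$.
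\end{description}}\medskip

\noindent{\bf Proof} Part a) is $(2.1)$, part b) is the intertwining property of
$A$, and part c) is the unitarity of $u$.

For a representation $v$ and $\chi\in H_v$, define $m_\chi:H_v\to\Lambda$ by
$m_\chi\phi=(v_{\phi,\chi})^*$. This map intertwines $v$ with $\lambda$. Indeed,
this holds by definition for $v\in\hat G$, and in general
$m_\chi=\sum_sm_{A_s^*\chi}A_s^*$ for isometries $A_s$ decomposing $v$ into
elements of $\hat G$. Now $(2.1)$ gives
$$w_\psi^*\,(m_\chi\otimes1_u)=m_{\chi\otimes\psi}.$$
The ranges of the intertwiners $m_\chi\otimes1_u$ span $\Lambda\otimes H_u$, so
$w_\psi^*$ is an intertwiner. Hence so is $w_\psi$.\medskip

We apply $\cF$ to matrices entry by entry:
$$\cF(\lambda\otimes u):=\bigoplus_\alpha\cF(\lambda_\alpha\otimes u),\qquad
\cF(T):=\big(\cF(T_{\alpha\beta})\big),$$
the direct sum being orthogonal and algebraic. All matrix products involve finite
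sums, so $\cF$ still preserves identities, sums, products and adjoints. We let
$r_x$ and $r_x^*$ act diagonally. Lemma 3.1 then holds with $\lambda\otimes t$ and
$\lambda\otimes t'$ in place of $t$ and $t'$, since it holds in each entry.

\section{The duality theorem}

\noindent{\bf 5.1 Theorem} {\sl \cite{PR} For every compact quantum group $G$ and
every quasitensor $^*$--functor $\cF:\Rep(G)\to\cH$, there is a nondegenerate
ergodic action $\eta$ of $G$ on a unital $C^*$--algebra $\cB$ whose spectral
functor $\ov L$ admits a unitary quasitensor natural transformation onto $\cF$.}
\medskip

\noindent{\bf Proof} {\it The operators.} Let $\cK$ be the completion of
$\cF(\lambda)$. It is nonzero, as it contains $\cF(\lambda_\iota)\simeq\mathbb C$.
For $x\in\cF(u)$ and $\psi\in H_u$ set
$$c_x(\psi):=r_x^*\,\cF(w_\psi):\ \cF(\lambda)\to\cF(\lambda\otimes u)\to\cF(\lambda).$$
This is antilinear in $x$ and linear in $\psi$. By 4.1 c) it has norm at most
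$\|x\|\|\psi\|$, so it extends to $\cK$. Clearly $c_1(1)=I$. We claim that
\begin{align}
c_y(A\psi)&=c_{\cF(A^*)y}(\psi),&&A\in(u,v),\ y\in\cF(v),\tag{5.1}\\
c_x(\phi)c_y(\psi)&=c_{xy}(\phi\otimes\psi),&&x\in\cF(u),\ y\in\cF(v),\tag{5.2}\\
\sum_kc_y(\psi\otimes e_k)c_x(e_k)^*&=c_{r_x^*y}(\psi),
&&x\in\cF(u),\ y\in\cF(v\otimes u).\tag{5.3}
\end{align}
By 4.1 b) and the adjoint of 3.1 b), the left hand side of $(5.1)$ is
$$r_y^*\,\cF(1\otimes A)\,\cF(w_\psi)=r_{\cF(A^*)y}^*\,\cF(w_\psi).$$
By the adjoint of 3.1 b) and then 3.1 a) and 4.1 a), that of $(5.2)$ is
$$r_x^*\,\cF(w_\phi)\,r_y^*\,\cF(w_\psi)
=r_x^*r_y^*\,\cF\big((w_\phi\otimes1_v)w_\psi\big)
=r_{xy}^*\,\cF(w_{\phi\otimes\psi}).$$
By 4.1 a), 4.1 c), 3.1 b) and the adjoint of 3.1 c), in this order, that of
$(5.3)$ is
\begin{align*}
\sum_kr_y^*\,\cF\big((w_\psi\otimes1_u)w_{e_k}w_{e_k}^*\big)\,r_x
&=r_y^*\,\cF(w_\psi\otimes1_u)\,r_x\\
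&=r_y^*r_x\,\cF(w_\psi)=r_{r_x^*y}^*\,\cF(w_\psi).
\end{align*}

{\it The algebra and the action.} Set
$$b_x(\psi):=\sum_ic_x(e_i)\otimes u_{e_i,\psi}\in B(\cK)\otimes\cA.$$
Then $b_1(1)=I$, and the three relations hold with $b$ in place of $c$: $(5.1)$
because $A$ is an intertwiner, $(5.2)$ by $(2.1)$, and $(5.3)$ by $(2.1)$ and
$\sum_ku_{ik}u_{jk}^*=\delta_{ij}I$. From now on we use them for $b$.

By $(5.2)$, the linear span $\cC$ of all the $b_x(\psi)$ is a unital algebra. To
see that it is stable under adjoints, take $R$ and $f_j$ as in $(2.3)$ and put
$y=\cF(R)1\in\cF(\ov u\otimes u)$. By $(5.1)$,
$b_y(f_j\otimes e_k)=b_1(R^*(f_j\otimes e_k))=\delta_{jk}I$. So $(5.3)$, with
$\psi=f_j$, reads
$$b_x(e_j)^*=b_{r_x^*y}(f_j).\eqno(5.4)$$
Thus the norm closure $\cB$ of $\cC$ is a unital $C^*$--algebra. Since
$$(\id\otimes\Delta)(b_x(e_k))=\sum_ib_x(e_i)\otimes u_{ik},$$
the $^*$--homomorphism $\id\otimes\Delta$ restricts to an action
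$\eta:\cB\to\cB\otimes\cA$, and $b_x\in L_u$. By $(2.7)$ the span of
$\eta(\cB)(I\otimes\cA)$ contains every $b_x(e_i)\otimes a$, so $\eta$ is
nondegenerate.\smallskip

{\it The spectral functor.} Taking $v=\iota$ in $(5.3)$ gives
$$\sum_kb_y(e_k)b_x(e_k)^*=(y,x)I,\qquad x,y\in\cF(u).\eqno(5.5)$$
Give the linear maps $T:H_u\to\cB$ the norm $\|\sum_kT(e_k)T(e_k)^*\|^{1/2}$. By
$(5.5)$, $x\mapsto b_x$ is isometric, so its range $M_u\subset L_u$ is a closed
subspace. We show that $M_u=L_u$ by averaging. The formula
$$(PT)(e_i):=(\id\otimes h)\Big(\sum_k\eta(T(e_k))(I\otimes u_{ik}^*)\Big)$$
defines a bounded operator $P$ on the linear maps $H_u\to\cB$, and $P$ fixes $L_u$
pointwise by $(2.7)$. For $y\in\cF(v)$ and any linear map $X:H_u\to H_v$,
$$P(b_y\circ X)=b_y\circ\tilde X,\qquad
\tilde X:=(\id\otimes h)\big(v(X\otimes I)u^*\big).\eqno(5.6)$$
The invariance of $h$ gives $v(\tilde X\otimes I)u^*=\tilde X\otimes I$, that is,
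$\tilde X\in(u,v)$. Hence $b_y\circ\tilde X\in M_u$ by $(5.1)$. Taking $X$ of rank
one, we see that the maps $b_y\circ X$ span all linear maps $H_u\to\cC$, and these
are dense. So the range of $P$ lies in $M_u$, and $L_u=M_u$.

For $u=\iota$ this says that $\eta$ is ergodic. Finally, compare with $(2.8)$. The
linear surjections
$$V_u:\cF(u)\to\ov L_u,\qquad V_ux=\ov{b_x},$$
are unitary by $(5.5)$, natural by $(5.1)$, and quasitensor by $(5.2)$ and
$b_1(1)=I$. Their inverses form the required transformation. This proves the
theorem.\medskip

\noindent{\it Remark} If $\cF$ is the embedding functor $u\mapsto H_u$, then
$\cF(\lambda)=\Lambda$ and $c_x(\psi)$ is left multiplication by $u_{x,\psi}$. In
this case $(1.1)$ is just the GNS representation of the Haar state.

\section{The maximal completion}

The $C^*$--algebra built in \cite{PR} is a completion in the maximal
$C^*$--seminorm, and may differ from $\cB$. It is easily obtained from the above.
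\medskip

\noindent{\bf 6.1 Proposition} {\sl
\begin{description}
\item{\rm a)} The map $\ov x\otimes\psi\mapsto b_x(\psi)$ is a linear bijection
from the algebraic direct sum
$\bigoplus_{\alpha\in\hat G}\ov{\cF(\alpha)}\otimes H_\alpha$ onto $\cC$.
\item{\rm b)} $\cC$ has a maximal $C^*$--norm, and the corresponding completion
$\cB_{\max}$ also satisfies the conclusion of Theorem 5.1.
\end{description}}\medskip

\noindent{\bf Proof} a) Surjectivity follows from $(5.1)$ and complete
reducibility. Suppose that a finite sum
$a=\sum_{\alpha,k}b_{x_{\alpha k}}(e^\alpha_k)$ vanishes, where $(e^\alpha_k)$ is an
orthonormal basis of $H_\alpha$. Apply $P$ to the map
$\psi\in H_\beta\mapsto(e^\beta_l,\psi)a$. By $(5.6)$ and $(2.2)$ we get
$\sum_k(e^\beta_l,Q_\beta e^\beta_k)\,b_{x_{\beta k}}=0$ for all $\beta$ and $l$.
As $Q_\beta$ is invertible, $(5.5)$ forces every $x_{\beta k}$ to vanish.

b) By $(5.5)$, every $C^*$--seminorm on $\cC$ is at most $\|x\|$ on $b_x(e_k)$. So
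the maximal one is finite, and it is a norm because $\cC\subset\cB$. The
$^*$--homomorphism $\eta:\cC\to\cB_{\max}\otimes\cA$ extends to an action on
$\cB_{\max}$. The proof of nondegeneracy and the computation of the spectral functor
used only $(5.1)$--$(5.3)$, the relation $b_x\in L_u$ and the density of $\cC$, so
they apply unchanged.\medskip

Under the bijection in a), equations $(5.2)$ and $(5.4)$ become the formulae that
define the product and the involution in \cite{PR}. Hence $\cB_{\max}$ is the
algebra denoted there by $\cB_\cF$.

\end{document}
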